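# Average anomaly and critical correlations: a proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recently proposed power-law rule says that an average Lieb–Schultz–Mattis anomaly forces two kinds of critical correlation: an Edwards–Anderson correlator for the exact symmetry, and a first-moment correlator for the average symmetry. We examine both rigorously for free Majorana fermions with independent random couplings. The first part holds. For generic local couplings in any dimension $d$, the Edwards–Anderson correlator admits no bound $r^{-p}$ with $p>4d$ that is uniform in system size. The second part is false. In the random Majorana chain with generic signs, every connected first-moment correlator of local operators decays at least as fast as $e^{-cr^{1/3}}$. For the two dimer correlators, previously reported to decay as $r^{-2}$ and $r^{-4}$, we obtain stretched exponentials with exact constants.

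---

Most of what is known about quantum critical states with strong disorder comes from the strong-disorder renormalization group (SDRG) [1] or from nonlinear sigma models [2]. Statements that rely on neither approximation are scarce.

Anomalies supply some. A lattice with one Majorana mode per cell obeys a Lieb–Schultz–Mattis (LSM) constraint [3,4], and such constraints survive when translation is a symmetry only of the disorder ensemble [5–7]. The conclusion is usually qualitative: the system is delocalized or long-range entangled. More is known in one dimension. With a conserved charge at fractional filling, rapid decay of charge correlations forces translation symmetry breaking [8]. Yi and Wang recently proved that a nearly gapped anomalous spin chain must order [9].

Panahi, Sahu, Manjunath and Wang proposed a quantitative statement, the *power-law rule* [10]. It predicts that, barring symmetry breaking and topological order, two correlators of local operators decay algebraically:

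1. the Edwards–Anderson (EA) correlator $\overline{|\langle O_e(x)O_e^\dagger(y)\rangle|}$, for some $O_e$ charged under the exact symmetry;
2. the first moment $\overline{\langle O_a(x)O_a^\dagger(y)\rangle}$, for some $O_a$ charged under the average symmetry.

They give plausibility arguments rather than a proof. A main piece of evidence for the second part is an $r^{-2}$ dimer correlation in the random Majorana chain.

In this letter we prove the first part for generic free Majorana fermions and disprove the second.

***Revised rule:*** *for free Majorana fermions with one mode per site and generic independent couplings, the anomaly forces a power-law lower bound on the EA correlator of the fermion, in every dimension. It does not force a power law in any first-moment correlator of local operators.*

The precise statements are Theorems 1–3, proved in the Supplementary Material. The closest precedent for Theorems 2 and 3 is the work of Refael and Fisher [11]. Using SDRG, they found that the mean *end-to-end* energy correlation of a critical random Ising chain behaves as $e^{-cL^{1/3}}$, like the mean gap [12]. They left the bulk problem aside, and later studies reported power laws there [10,13]. Our exponent $1/3$ comes from the same rare regions as theirs.

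## Anomaly and Correlation

Let $H=-\frac i2\sum_{x,y}A_{xy}\gamma_x\gamma_y$, with $\gamma_x^2=1$ and $A$ real antisymmetric. Fermion parity is exact. The couplings $A_{xy}$ are independent, apart from antisymmetry, and have a translation-invariant law. If $\ker A=0$, the ground state is unique and Gaussian. Its covariance matrix, $\Gamma_{xy}=\langle i\gamma_x\gamma_y\rangle$ for $x\ne y$, is

$$\Gamma=\frac{A}{|A|}=\frac1\pi\int_0^\infty (G-G^T)\,d\omega,\qquad G=(\omega-A)^{-1}.\tag{1}$$

The EA correlator is $C_{\rm EA}(r)=\overline{|\Gamma_{0r}|}\ge\overline{\Gamma_{0r}^2}$.

We work on the torus $\mathbb Z_L\times\mathbb Z_W^{d-1}$ with $L$ even, $W$ odd and volume $V$. Distances are in the maximum norm, and we normalize $\|A\|\le1$.

**Theorem 1.** *For large $L$,*

$$\sum_{|r|\ge\ell}\overline{\Gamma_{0r}^2}\ \ge\ c\,V^{-3/2}\tag{2}$$

*in each of the following cases. In (a) and (b) we take $d\ge2$, $L/2\le W\le2L$ and $\ell=\lceil\sqrt L/\ln L\rceil$.*

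*(a) For some $R\ge5$, the couplings with $|x-y|\le R$ have probability densities bounded by $\rho$, and the others vanish.*

*(b) Every $A_{xy}$ has a density bounded by $\rho e^{\kappa|x-y|}$. Alternatively, this holds for odd $x_1-y_1$ and the other couplings vanish (class BDI).*

*(c) The couplings $A_{x,x+\hat x}$ have densities bounded by $\rho$, the others are arbitrary, and $\ell=\lfloor cL/\sqrt V\rfloor\ge1$.*

*The constants $c>0$ depend only on $d,R,\rho,\kappa$. On the infinite chain, $\sum_r|r|\,\overline{\Gamma_{0r}^2}=\infty$ whenever $\ker A=0$ almost surely.*

Suppose that $C_{\rm EA}(r)\le K|r|^{-p}$ uniformly in $L$, with $p>d$. In cases (a) and (b), Eq. (2) gives $\ell^{d-p}\gtrsim L^{-3d/2}$, so

$$p\le4d .$$

On the infinite chain $p\le2$, which is the SDRG value [1]. Since $\rho$ is arbitrary, case (a) covers every finite-range model of this kind after an arbitrarily weak random perturbation.

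The proof starts from the idea behind statistical topological insulators [5]. A short-ranged state carries an index $\nu=\pm1$, a version of the Pfaffian invariants of Refs. [14,15]. Translation reverses $\nu$, so its two values are equally likely.

The difficulty is to exclude an ensemble made of two short-ranged halves, when the system has no gap and no assumed localization. We show that reversing $\nu$ must alter the state all the way around the torus, and that changing the couplings at one site cannot do this. The two halves are therefore separated in the space of disorder samples. An isoperimetric inequality then forces a set of long-ranged samples between them.

This argument says nothing about local operators charged under translation, because $\nu$ is not local. Indeed, suppose every $A_{xy}$ has a law symmetric about zero. Then $\gamma_x\to-\gamma_x$ preserves the ensemble, and every nontrivial Majorana monomial averages to zero, in any dimension, while Theorem 1 still applies.

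One might try to save the second part of the rule by excluding such ensembles, or by letting $O_a$ depend on the nearby couplings. Theorem 2 below shows that neither works.

## Examples

**Random Majorana lattice in $d=2$.** Take nearest-neighbor hopping with bounded density on the square lattice, the model of the Gade phase [2,10]. In the basis $\hat x,\hat y-\hat x$, the sublattice is the parity of $x_1$. Case (c) applies to this model on tori with $L\asymp W^{1+\zeta}$, for any $\zeta>0$, and gives $p\le5+6/\zeta$. After adding arbitrarily weak, exponentially decaying random hopping between the sublattices, case (b) gives $p\le8$ on tori of bounded aspect ratio.

**Random Majorana chain.** Now let $H=-i\sum_{j\in\mathbb Z}t_j\gamma_j\gamma_{j+1}$. The $t_j$ are i.i.d., with $0<|t_j|\le1$ and $\sigma^2=\mathrm{Var}\ln|t_j|>0$. We assume $\overline{|t|^{-s_0}}<\infty$ for some $s_0>0$.

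The amplitude of a zero mode would be the exponential of a recurrent random walk, which is not normalizable. The ground state is therefore unique and breaks no symmetry, so the hypotheses of the power-law rule are met.

By a *local operator* we mean a polynomial in the $\gamma_j$ of a fixed finite window. Its coefficients may be any bounded functions of the couplings inside that window. We write $O_r$ for its translate by $r$.

**Theorem 2.** *For any two local operators of even fermion parity,*

$$\overline{\big|\langle O_0O'_r\rangle-\langle O_0\rangle\langle O'_r\rangle\big|}+\Big|\overline{\langle O_0\rangle\langle O'_r\rangle}-\overline{\langle O_0\rangle}\;\overline{\langle O'_r\rangle}\Big|\le Ce^{-cr^{1/3}}.$$

*If the sign of $t_j$ is not determined by $|t_j|$, then $\big|\overline{\langle O_0O'_r\rangle}\big|\le Ce^{-cr}$ for any two local operators of odd parity.*

Giving an operator a lattice momentum only multiplies its connected correlator by a phase. Hence, for example with $t_j$ uniform on $[-\frac12,1]$, no local operator of any momentum has an algebraic first-moment correlator. This disproves the second part of the rule.

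The reason is that two adjacent sites cannot both carry substantial low-energy weight [Eq. (S9)]. A fixed window thus sees at most one slow Majorana mode, and a single Majorana mode supports no nontrivial even operator.

Next let $d_j=i\gamma_j\gamma_{j+1}$, and consider the two dimer correlators of Ref. [10]:

$$D_{\rm fm}(r)=(-1)^r\Big(\overline{\langle d_0d_r\rangle}-\overline{\langle d_0\rangle}^{\,2}\Big),\qquad D_{\rm sc}(r)=(-1)^r\,\overline{\langle d_0d_r\rangle-\langle d_0\rangle\langle d_r\rangle}.$$

**Theorem 3.** *Suppose also that $t_j>0$ and $\overline{t^{-s}}<\infty$ for all $s<1$, as holds for any bounded density. Then both correlators are positive for $r\ge2$, and as $r\to\infty$,*

$$\ln D_{\rm fm}(r)\sim-\Phi(r),\qquad \ln D_{\rm sc}(r)\sim-2^{2/3}\,\Phi(r),\qquad \Phi(r)=\tfrac32\,(\pi^2\sigma^2r)^{1/3}.\tag{3}$$

Random signs that are independent of the magnitudes multiply both correlators by $(\overline{{\rm sgn}\,t})^2$.

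The SDRG estimate of Ref. [10] retains the $O(r^{-2})$ contribution of samples with a long singlet. It discards the contribution of the remaining samples, which can be of the same order. Theorem 2 shows that no $r^{-2}$ term survives in the Majorana chain.

**Spin chains.** By a Jordan–Wigner transformation, $D_{\rm fm}(2r)$ is the connected transverse-spin correlator of the self-dual random Ising chain. Equation (3) thus replaces the exponent $\eta_t\approx4$ reported in Ref. [13]. The random XX chain consists of two Majorana chains with the same couplings, so its dimer correlators also obey Eq. (3). We expect stretched exponentials for the dimers of the random Heisenberg chain [10,16] as well, but have not proved this.

Our results concern free fermions only. For $d\ge2$, Theorem 1 is a statement about finite tori, and we do not claim that $4d$ is optimal.

## Experimental relevance

Scattering measures first moments, and an $r^{-2}$ dimer correlation would give a $|q-\pi|$ cusp in the structure factor. By Theorem 2, the dimer structure factor of these chains is instead infinitely differentiable. The signature that the anomaly guarantees is the EA correlator, which requires measurements on individual samples.

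Equation (3) also suggests why power laws were seen numerically. The slope of $e^{-\Phi}$ on a log-log plot is $-\Phi/3$, which drifts slowly. For $t_j$ uniform on $[0,1]$ we have $\sigma=1$, and the slope passes $-2$ near $r=6$ and $-4$ near $r=52$. This comparison ignores prefactors and is only indicative. A direct test is to plot $\ln D_{\rm fm}$ against $r^{1/3}$, where the asymptotic slope has no free parameter.

---

# Supplementary Material

Constants $c,C>0$ may change from line to line, and $\|\cdot\|_1$ is the trace norm. Splitting the integral (1) at $\omega=\epsilon$ gives $\Gamma=\Gamma^<+\Gamma^>$, where

$$\Gamma^<=\tfrac2\pi\,\Gamma\arctan(\epsilon/|A|).\tag{S1}$$

## I. Anomaly and correlation: proof of Theorem 1

### A. An index reversed by translation

Call $\Gamma$ *short-ranged* if

$$\delta:=\Big(\sum_{|x-y|\ge\ell}\Gamma_{xy}^2\Big)^{1/2}\le\frac1{20}.$$

Layer $j$ is the set $\{x_1=j\}$, which has an odd number of sites. We may assume $L\ge6\ell$. Let $\Pi_j^-$ project on layers $j-\ell,\dots,j-1$, let $\Pi_j^+$ project on layers $j,\dots,j+\ell-1$, and put $\Pi_j=\Pi_j^-+\Pi_j^+$. Define

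$$Y_j=-2(\Pi_j^-\Gamma\Pi_j^++\Pi_j^+\Gamma\Pi_j^-),\qquad \nu_j={\rm sgn}\,\frac{{\rm Pf}(\Gamma+Y_j)}{{\rm Pf}\,\Gamma}.$$

**Lemma 1.** *If $\Gamma$ is short-ranged, then $\nu_j=\pm1$ and $\nu_{j+1}=-\nu_j$. If $\Gamma,\Gamma'$ are short-ranged and $\nu_0\ne\nu_0'$, then $\|\Gamma-\Gamma'\|_1\ge\frac1{24}\lfloor L/2\ell\rfloor$.*

*Proof.* Note that $\Gamma^{-1}=-\Gamma$ and $\|Y_j\|\le2$. Put $k=j+L/2$, and let $U$ equal $-1$ on layers $j,\dots,k-1$ and $1$ elsewhere.

The matrix $U\Gamma U-\Gamma-Y_j-Y_k$ has entries $0$ or $-2\Gamma_{xy}$ and vanishes for $|x-y|<\ell$, so its norm is at most $2\delta$. Also $\|Y_j\Gamma Y_k\|\le4\|\Pi_j\Gamma\Pi_k\|\le4\delta$. Hence $(1-\Gamma Y_j)(1-\Gamma Y_k)$ is within $6\delta<\frac12$ of the orthogonal matrix $-\Gamma U\Gamma U$. Since $\|1-\Gamma Y_k\|\le3$,

$$\|(\Gamma+Y_j)^{-1}\|=\|(1-\Gamma Y_j)^{-1}\|\le6.\tag{S2}$$

Let $U'$ equal $-1$ on layer $j$ only. The matrices $U'(\Gamma+Y_j)U'$ and $\Gamma+Y_{j+1}$ agree for $|x-y|<\ell$, so they differ in norm by at most $2\delta<\frac16$. By (S2) the segment joining them consists of invertible matrices, and their Pfaffians have the same sign. Since $\det U'=-1$, we get $\nu_{j+1}=-\nu_j$.

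For the second claim, let $X=\Pi_j\Gamma\Pi_j$ and $Y=Y_j$, viewed as matrices on the range of $\Pi_j$. Then

$$\frac{{\rm Pf}(\Gamma+Y_j)}{{\rm Pf}\,\Gamma}={\rm Pf}\begin{pmatrix}X&1\\-1&-Y\end{pmatrix}\Big/\,{\rm Pf}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Indeed, after replacing $Y$ by $sY$, both sides are polynomials in $s$ that equal $1$ at $s=0$ and square to $\det(1-sXY)$.

The matrix $1-\Gamma Y_j$ is block triangular with diagonal blocks $1-XY$ and $1$, so $\|(1-XY)^{-1}\|\le6$. The matrix $Y$ is linear in $X$. Along the segment from $X$ to $X'$, the product $XY$ changes by at most $4\|X-X'\|$. Thus $\|X-X'\|<\frac1{24}$ implies $\nu_j=\nu_j'$.

If $\nu_0\neq\nu_0'$, then $\nu_j\ne\nu_j'$ for all $j$, so $\|\Pi_j(\Gamma-\Gamma')\Pi_j\|\ge\frac1{24}$ for all $j$. Summing over $\lfloor L/2\ell\rfloor$ disjoint windows gives the claim. ∎

### B. Changing the couplings at one site

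**Lemma 2.** *There is a translation-invariant event $\mathcal E$, of probability at least $1-1/V$, with the following property. If $A,A'\in\mathcal E$ differ only in one row and the corresponding column, and $\Gamma,\Gamma'$ are short-ranged, then $\|\Gamma-\Gamma'\|_1\le C\ell\ln V$ in cases (a) and (b), and $\|\Gamma-\Gamma'\|_1\le C\sqrt V$ in case (c).*

*Proof.* The difference $G-G'$ has rank at most two and norm at most $2\min(\omega^{-1},\omega^{-2})$. For $\epsilon<1$ this gives

$$\|\Gamma-\Gamma'\|_1\le\tfrac8\pi\big(1+\ln\tfrac1\epsilon\big)+\|\Gamma^<\|_1+\|\Gamma'^<\|_1.\tag{S3}$$

It remains to control the small singular values of $A$.

*Case (c).* We use a determinant bound in the spirit of Ref. [17]. The Pfaffian of $A$ is affine in each of the $V/2$ couplings $A_{x,x+\hat x}$ with $x_1$ even, and their product has coefficient $\pm1$. Integrating them one at a time, using $\overline{|u+vt|^{-1/2}}\le C|v|^{-1/2}$, gives $\overline{|{\rm Pf}A|^{-1/2}}\le C^V$. In particular $A$ is almost surely invertible, in all three cases.

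Take $\mathcal E=\{\det A\ge e^{-CV}\}$. All singular values are at most $1$, so on $\mathcal E$ at most $2C\sqrt V$ of them lie below $e^{-\sqrt V/2}$. With $\epsilon=e^{-\sqrt V}$, Eq. (S1) gives $\|\Gamma^<\|_1\le C\sqrt V$, and (S3) gives the claim.

*Cases (a) and (b).* Take

$$\mathcal E=\{|A^{-1}_{xy}|\le V^{C|x-y|}\text{ for all }x,y\}.$$

We have ${\rm tr}|A|^{-1}={\rm tr}(\Gamma A^{-1})$. The entries of $\Gamma$ with $|x-y|\ge\ell$ contribute at most $\delta\,{\rm tr}|A|^{-1}$ to this trace. For a short-ranged sample in $\mathcal E$, therefore,

$${\rm tr}|A|^{-1}\le2\sum_{|x-y|<\ell}|A^{-1}_{xy}|\le V^{C'\ell}.$$

With $\epsilon=V^{-C'\ell}$ we get $\|\Gamma^<\|_1\le1$, and (S3) gives the claim.

We must still bound $\Pr(\mathcal E)$. For an even set $S$ of sites, let $P(S)$ be the absolute value of the Pfaffian of $A$ with $S$ deleted. Then $|A^{-1}_{xy}|=P(\{x,y\})/P(\emptyset)$. Pfaffians are affine in $A_{uv}$. So if $u,v\notin S$ and $A_{uv}$ has density at most $\rho_{uv}$,

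$$\Pr\big[P(S\cup\{u,v\})>M\,P(S)\big]\le2\rho_{uv}/M.\tag{S4}$$

In case (b), use $S=\emptyset$, $M=V^4e^{\kappa|u-v|}$ and a union bound. In class BDI the entries of $A^{-1}$ within a sublattice vanish, so they need no estimate.

In case (a), call a pair at distance at most $R$ a bond. We have two moves.

- *Deleting a bond.* Expanding the Pfaffian along a site $u\notin S$ gives a bond $\{u,v\}$ outside $S$ with $P(S)\le C\,P(S\cup\{u,v\})$, unless $P(S)=0$.
- *Restoring a bond.* By (S4), with probability at least $1-1/V$, we have $P(S\cup\{u,v\})\le V^CP(S)$ for all $|S|\le2\cdot3^d+2$ and all bonds $\{u,v\}$ outside $S$.

Suppose $|x-y|>R$. Move each coordinate of $x$ by up to $3$ steps toward $y$, and let $\mathcal Q$ be the cube of radius $2$ around the resulting point. It contains neither $x$ nor $y$. Each of its sites forms a bond with $x$ and is closer to $y$ than $x$ is.

Start from $S=\{x,y\}$ and delete $3^d+1$ bonds $\{u_i,v_i\}$ with $u_i\in\mathcal Q$. This is possible because $5^d>2\cdot3^d$. The $v_i$ lie in a cube covered by $3^d$ cubes of diameter $R$, so two of them, say $v_1$ and $v_2$, form a bond.

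Now restore $\{v_1,v_2\}$, $\{x,u_1\}$, and $\{u_i,v_i\}$ for $i>2$. This yields $P(\{x,y\})\le V^CP(\{u_2,y\})$. Repeat until the deleted pair is itself a bond, and restore it. There are at most $|x-y|$ rounds, so $A\in\mathcal E$. ∎

### C. Isoperimetry

Let $\mathcal G_\pm$ be the set of short-ranged samples in $\mathcal E$ with $\nu_0=\pm1$, and let $\mathcal B$ contain all other samples. Translating a sample by one layer shifts the index $j$ of $\nu_j$ by one. By Lemma 1, $\Pr(\mathcal G_+)=\Pr(\mathcal G_-)$.

Assign each coupling to one of its two endpoints, which gives $V$ independent groups. For our choices of $\ell$, the lower bound of Lemma 1 exceeds the upper bound of Lemma 2. Hence changing one group never takes a sample from $\mathcal G_+$ to $\mathcal G_-$.

Draw two independent samples. For $\xi\in\{0,1\}^V$, let $A^\xi$ take group $x$ from the sample labeled $\xi_x$. Let $\mu_\pm$ and $\mu_{\mathcal B}$ be the fractions of this hypercube lying in $\mathcal G_\pm$ and $\mathcal B$.

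Harper's theorem [18] implies that a subset of $\{0,1\}^V$ of measure $\mu\le\frac12$ has an outer vertex boundary of measure at least $c\mu/\sqrt V$. Thus $\mu_{\mathcal B}\ge c\min(\mu_+,\mu_-)/\sqrt V$. Antipodal vertices are independent samples, so $\overline{\min(\mu_+,\mu_-)}\ge\Pr(\mathcal G_+)\Pr(\mathcal G_-)$. Therefore

$$\Pr(\mathcal B)\ge\frac{c}{\sqrt V}\,\big(1-\Pr(\mathcal B)\big)^2 .$$

Since $\mathcal E$ fails with probability at most $1/V$, we conclude that $\Pr(\delta>\frac1{20})\ge c/\sqrt V$. Finally $\overline{\delta^2}=V\sum_{|r|\ge\ell}\overline{\Gamma_{0r}^2}$, which proves Eq. (2).

### D. The infinite chain

This case is a standard index argument. Let $\Pi$ project on the sites $x\ge j$. If $\sum_r|r|\overline{\Gamma_{0r}^2}<\infty$, then $\Pi\Gamma(1-\Pi)$ is almost surely Hilbert–Schmidt. Hence $\Pi\Gamma\Pi$ is a real antisymmetric Fredholm operator on the half-line.

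The dimension modulo $2$ of the kernel of such an operator is unchanged by compact antisymmetric perturbations [19]. Decoupling site $j$ is such a perturbation, so this parity alternates with $j$. The event that it is even at $j=0$ then has probability $\frac12$ and is invariant under translation by two sites. That contradicts the ergodicity of independent couplings. ∎

## II. The resolvent of the random chain

A transformation $\gamma_j\to\pm\gamma_j$ makes all $t_j$ positive. For an interval $I$, let $Z_I=\det(\omega-A_I)$. This is the monomer–dimer partition function [20] with weight $\omega$ per monomer and $t_j^2$ per dimer. We write $Z$ for the whole chain. The relations below are derived on a finite chain, and pass to the infinite chain by strong convergence of resolvents.

For $x\le y$, Cramer's rule gives

$$G_{xy}=t_x\cdots t_{y-1}\,\frac{Z_{<x}Z_{>y}}{Z}=(-1)^{y-x}G_{yx}.\tag{S5}$$

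Consequently,

$$\Gamma_{xy}=\frac2\pi\int_0^\infty G_{xy}\,d\omega\ \ (y-x\text{ odd}),\qquad\Gamma_{xy}=0\ \ (y-x\text{ even}).\tag{S6}$$

Keeping only some configurations in the denominators gives

$$G_{xy}\le\frac{t_{x+1}t_{x+3}\cdots t_{y-2}}{t_xt_{x+2}\cdots t_{y-1}}\quad(y-x\text{ odd}),\tag{S7}$$

$$G_{x,y+1},\,G_{x-1,y}\le G_{xy}/\omega,\qquad G_{x,y+2}\le G_{xy}/t_{y+1}.\tag{S8}$$

The identity $Z=Z_{\le x}Z_{>x}+t_x^2Z_{<x}Z_{>x+1}$ gives

$$G_{xx}G_{x+1,x+1}\le\frac1{4t_x^2}.\tag{S9}$$

Write $\Lambda=\ln(1/\omega)$ and $a=\pi^2\sigma^2/2$.

**Lemma 3.** *Fix $s\in(0,1]$ and $\eta\in(0,1)$. There are constants $\Lambda_0,C$ such that, for even $n=y-x$, we have $G_{xy}\le b_{xy}/\omega$. Here $b_{xy}(\omega)\le1$ depends only on $t_x,\dots,t_{y-1}$, and*

$$\overline{b_{xy}^{\,s}}\le Ce^{-(1-\eta)an/\Lambda^2}\ \ (\Lambda\ge\Lambda_0),\qquad b_{xy}=(1+\omega^2)^{-n/2}\ \ (\Lambda<\Lambda_0).$$

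*Proof.* Let $g_{xy}=G_{xy}/\sqrt{G_{xx}G_{yy}}$, so that $G_{xy}\le g_{xy}/\omega$. By (S5), $g_{xz}=g_{xy}g_{yz}$ for $x\le y\le z$, and

$$g_{xy}^2\le\frac{(t_x\cdots t_{y-1})^2}{Z_{[x,y-1]}\,Z_{[x+1,y]}}.$$

For $n=2$ this gives $g_{x,x+2}\le(1+\omega^2)^{-1}$, which settles $\Lambda<\Lambda_0$.

For general even $n$, the numerator is the product of the weights of the perfect matchings of the two intervals. Define

$$X_k=\sum_{0\le i<k}\ln\frac{t_{x+2i}}{t_{x+2i+1}},\qquad0\le k\le n/2.$$

For $k<k'$, placing monomers at $x+2k$ and $x+2k'-1$ multiplies the first weight by at least $\omega^2e^{2(X_k-X_{k'})}$. Placing them at $x+2k+1$ and $x+2k'$ multiplies the second by at least $\omega^2e^{2(X_{k'}-X_k)}$. Hence

$$g_{xy}\le\min(1,e^{\Lambda-\mathcal R}),\qquad\mathcal R=\max X-\min X.$$

Cut $[x,y]$ into blocks of even length $2\lceil K\Lambda^2/2\rceil$. Let $b_{xy}$ be the product of these bounds over the complete blocks. The factors are independent, and the $s$-th moment of each is at most

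$$\Pr[\mathcal R\le(1+\eta')\Lambda]+e^{-s\eta'\Lambda}.$$

The steps of $X$ are symmetric with variance $2\sigma^2$. By Donsker's theorem, as $\Lambda\to\infty$ this expression tends to the probability that a standard Brownian motion has range at most $1+\eta'$ up to time $\sigma^2K$. The logarithm of that probability is asymptotic to $-aK/(1+\eta')^2$ as $K\to\infty$ [21]. Choose $\eta'$ small, then $K$ large, then $\Lambda_0$ large. ∎

For $q>0$ we have

$$\min_{\Lambda>0}\big(q\Lambda+an/\Lambda^2\big)=q^{2/3}\,\Phi(n).\tag{S10}$$

Lemma 3 therefore gives, for large $n$,

$$\int_0^\infty\omega^{q-1}\,\overline{b_{xy}^{\,s}}\,d\omega\le e^{-(1-\eta)q^{2/3}\Phi(n)}.\tag{S11}$$

## III. First-moment correlators: proof of Theorem 2

Let the operators live on windows $I$ and $J=I+r$ of $w\ge2$ sites. Call a quantity *negligible* if its mean absolute value is at most $Ce^{-cr^{1/3}}$. Put $\epsilon=e^{-\lambda r^{1/3}}$.

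By Lemma 3 and (S8), for $|x-y|\ge r/4$,

$$\int_\epsilon^\infty(1+\omega^{-1})\,\overline{|G_{xy}|}\,d\omega\le C\epsilon^{-3}e^{-cr^{1/3}/\lambda^2}+Ce^{-cr}.\tag{S12}$$

We fix $\lambda$ small enough that this is negligible. Let $\tau$ be the smallest $|t_j|$ inside the two windows. The event $\tau^{-w}>\epsilon^{-1/4}$ has probability at most $C\epsilon^{s_0/4w}$. All the correlators are bounded, so we may discard this event.

**Disorder covariance.** For $x,y\in I$, Eq. (S7) gives $|\Gamma^<_{xy}|\le\epsilon\tau^{-w}$, which is negligible.

Cut the two bonds at distance $\lfloor r/3\rfloor$ from $I$, and let $\tilde G$ be the new resolvent. The resolvent identity gives $|G_{xy}-\tilde G_{xy}|\le\omega^{-1}\sum_z|G_{xz}|$, where $z$ runs over the four endpoints of the cut bonds. By (S12), $\Gamma_{xy}$ differs negligibly from $\tilde\Gamma^>_{xy}$, which depends only on the couplings between the cuts.

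By Wick's theorem, $\langle O_0\rangle$ is a polynomial in these entries with bounded coefficients. The same argument applies to $J$, and the two approximants are independent. So the disorder covariance of $\langle O_0\rangle$ and $\langle O'_r\rangle$ is negligible.

**Quantum covariance.** We show that the block $\Gamma_{JI}$ is negligibly far from rank one. By (S12), $\Gamma^>_{JI}$ is negligible.

Since $\frac2\pi\arctan u\le u/\sqrt{1+u^2}$, Eq. (S1) gives

$$\|\Gamma^<v\|^2\le\epsilon^2\,v^T(\epsilon^2-A^2)^{-1}v.$$

Let $e_x$ denote the site vectors. We draw two consequences.

- For $v=e_x$, the right side is $\epsilon G_{xx}(\epsilon)$. By (S9), one of the first two sites of $I$ has $\|\Gamma^<e_x\|^2\le\epsilon/2\tau$.
- For $v=Ae_z=t_{z-1}e_{z-1}-t_ze_{z+1}$, the right side is at most $\epsilon^2$. So $\Gamma^<e_{z+1}$ equals $(t_{z-1}/t_z)\Gamma^<e_{z-1}$ up to an error $\epsilon/\tau$.

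Iterate the second relation across $I$. Up to errors $C\sqrt\epsilon\,\tau^{-w}$, the vectors $\Gamma^<e_x$ vanish on one sublattice and are multiples of a single vector on the other. Thus the second singular value of $\Gamma_{JI}$ is negligible. Since $\|\Gamma\|=1$, so is every minor of $\Gamma_{JI}$ of size at least two.

For even monomials, group the Wick expansion of $\langle O_0O'_r\rangle$ according to which operators are contracted between the windows. The group with no such contraction is $\langle O_0\rangle\langle O'_r\rangle$. Every other group is a bounded multiple of a minor of even size at least two. This proves the first bound.

**Odd operators.** Undo the sign transformation. Then $\langle O_0O_r'\rangle$ is the product of ${\rm sgn}\,t_j$ over the bonds between the windows, times a bounded function that does not depend on those signs. Averaging the signs at fixed magnitudes gives

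$$\big|\overline{\langle O_0O_r'\rangle}\big|\le C\theta^{\,r-w},\qquad\theta=\overline{\big|\,\mathbb E[{\rm sgn}\,t\mid|t|\,]\,\big|}<1.$$

Correlators between an even and an odd operator vanish by parity. ∎

## IV. The dimer-dimer correlation functions: proof of Theorem 3

Define the positive function

$$Q_r(\omega,\omega')=\begin{cases}G_{0r}(\omega)\,G_{1,r+1}(\omega'),&r\text{ odd},\\ G_{0,r+1}(\omega)\,G_{1r}(\omega'),&r\text{ even}.\end{cases}$$

For $r\ge2$, Wick's theorem and (S6) give

$$D_{\rm sc}(r)=\frac4{\pi^2}\iint\overline{Q_r}\,d\omega\,d\omega'.\tag{S13}$$

At equal frequencies, (S5) gives $G_{0r}G_{1,r+1}=G_{0,r+1}G_{1r}$. Using $\partial G=G(\partial A)G$, we find for $r\ge1$ that

$$\frac{\partial\langle d_0\rangle}{\partial t_r}=(-1)^r\,\frac4\pi\int_0^\infty Q_r(\omega,\omega)\,d\omega.\tag{S14}$$

The mirror formula holds for $r\le-1$. Also, $\langle d_0\rangle$ is nondecreasing in $t_0$, because the ground-state energy of a finite chain is concave in $t_0$.

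Put $f=\langle d_0\rangle$ and $h=(-1)^r\langle d_r\rangle$. Let $\mathcal F_y$ be generated by the $t_k$ with $k\le y$. Let $f_y=\mathbb E[f|\mathcal F_y]-\mathbb E[f|\mathcal F_{y-1}]$, and define $h_y$ likewise. Then

$$D_{\rm fm}(r)=D_{\rm sc}(r)+\sum_y\overline{f_yh_y}.\tag{S15}$$

Both $f$ and $h$ are nondecreasing in every variable $(-1)^yt_y$. Hence every term of the sum is nonnegative, and both correlators are positive.

### A. Upper bounds

Equation (S7) gives $Q_r\le1/(t_0t_r)$. Let $b=b_{1r'}$, where $r'$ is the largest odd integer not exceeding $r$. By (S8) and Lemma 3, each factor of $Q_r$ is at most $(1+\omega^{-4})b(\omega)$ at its own frequency $\omega$. It is also at most $1/\omega$.

Write $\omega_+\ge\omega_-$ for the two frequencies. Interpolating between the bounds gives

$$Q_r\le(t_0t_r)^{s-1}\Big[(1+\omega_+^{-4})\,b(\omega_+)/\omega_-\Big]^s.\tag{S16}$$

The prefactor has finite mean and is independent of $b$. Insert (S16) in (S13), integrate over $\omega_-$, and apply (S11) with $q=2-s$ and $q=2-5s$. Letting $s,\eta\to0$ gives

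$$\ln D_{\rm sc}\le-(2^{2/3}-o(1))\,\Phi(r).$$

Next insert (S16) in (S14), integrate over $t_y\in(0,1]$, and apply (S11) with $q=1-s$ and $q=1-5s$. For any $\eta>0$, this shows that varying $t_y$ changes $\langle d_x\rangle$ by at most a quantity $B_{xy}$ with

$$\overline{B_{xy}}\le\phi(|x-y|),\qquad\phi(n)=Ce^{-(1-\eta)\Phi(n)}.$$

Here $B_{xy}$ depends only on $t_x$ and the couplings strictly between bonds $x$ and $y$. At bounded distances we take $B_{xy}=2$.

It follows that $\overline{|f_y|}\le\phi(|y|)$. For $y\le r$, the variable $B_{ry}$ is independent of $\mathcal F_y$, so $|h_y|\le\phi(r-y)$ in every sample. Since $\Phi$ is subadditive,

$$\sum_y\overline{f_yh_y}\le\sum_{y\le r}\phi(|y|)\,\phi(r-y)+2\sum_{y>r}\phi(y)\le Ce^{-(1-2\eta)\Phi(r)}.$$

Thus $\ln D_{\rm fm}\le-(1-o(1))\Phi(r)$.

### B. Lower bounds

We use Mogul'skii's theorem in its triangular form [22]. For each $N$, let $X$ be a walk with i.i.d. symmetric steps. Suppose their third absolute moments are bounded and their variance tends to $v>0$. If $g_1<g_2$ are continuous on $[0,1]$ with $g_1(0)<0<g_2(0)$, then

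$$N^{-1/3}\ln\Pr\Big[g_1\big(\tfrac kN\big)\le\frac{X_k}{N^{1/3}}\le g_2\big(\tfrac kN\big)\ \ \forall k\le N\Big]\to-\frac{\pi^2v}{2}\int_0^1\frac{du}{(g_2-g_1)^2}.$$

For a straight strip, requiring the walk to end in a given subinterval does not change the limit. To see this, narrow the strip during an arbitrarily short final stretch.

**Lemma 4.** *Let $r=2N+1$ and $\Lambda=\beta N^{1/3}$, with $\beta>0$ and small $\eta>0$ fixed. For large $r$ there is an event $\mathcal A$, not involving $t_0$ or $t_r$, of probability at least $e^{-(1+O(\eta))ar/\Lambda^2}$. On $\mathcal A$,*

$$Q_r(\omega,\omega')\ge t_0t_r\,e^{-O(\eta)\Lambda}\qquad\text{for all }\omega,\omega'\in[e^{-\Lambda},2e^{-\Lambda}].$$

*Proof.* Put $\alpha=Z_{<0}/Z_{\le0}$ and $\alpha'=Z_{>r+1}/Z_{>r}$. By (S5),

$$G_{0r}=t_0\cdots t_{r-1}\,\alpha/\mathcal Z,\qquad G_{1,r+1}=t_1\cdots t_r\,\alpha'/\mathcal Z,$$

where

$$\mathcal Z=Z_{[1,r]}+t_0^2\alpha Z_{[2,r]}+t_r^2\alpha'Z_{[1,r-1]}+t_0^2t_r^2\alpha\alpha'Z_{[2,r-1]}.$$

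The quantities $\alpha,\alpha'$ are the end-site resolvents of the two outer half-chains. They are i.i.d., are independent of $t_0,\dots,t_r$, and lie in $[\omega/(1+\omega^2),1/\omega]$. Each is a mixture of functions $\omega/(\omega^2+E^2)$, so it varies by at most a factor $2$ over our frequency interval.

By the pigeonhole principle, some $u$ in the finite set $\eta\mathbb Z\cap(-1,1)$ has the following property. With probability at least $(\eta/3)^2$, both $\ln\alpha$ and $\ln\alpha'$ stay within $3\eta\Lambda$ of $u\Lambda$ over that interval. Define $\mathcal A$ by this condition and two more:

- $t_j\ge r^{-3}$ for $1\le j<r$. This has probability tending to one, and conditioning on it leaves these couplings i.i.d.
- The walk $X_k=\sum_{0\le i<k}\ln(t_{2i+1}/t_{2i+2})$, $k\le N$, stays in the strip $(1-\eta)\Lambda\,[-\frac{1-u}2,\frac{1+u}2]$ and has $|X_N|\le\eta\Lambda$.

Mogul'skii's theorem with $v=2\sigma^2$ gives the stated probability.

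Now we bound $\mathcal Z$ on $\mathcal A$. A configuration with at least two monomers arises from one with two fewer by shifting the dimers between two consecutive monomers. This multiplies its weight by at most $r^C\omega^2e^{2(\max X-\min X)}\le r^Ce^{-2\eta\Lambda}$. There are at most $r^2$ positions for the pair. So each of the four interval partition functions in $\mathcal Z$ is at most twice its part with the fewest monomers.

Let $T_o=t_1t_3\cdots t_{r-2}$ and $T_e=t_2t_4\cdots t_{r-1}$, so that $T_o/T_e=e^{X_N}$. The relevant weights are as follows.

- The perfect matchings of $[2,r]$ and $[1,r-1]$ weigh $T_e^2$ and $T_o^2$.
- A single monomer at $2k+1$ in $[1,r]$ gives $\omega T_e^2e^{2X_k}$.
- A single monomer at $2k$ in $[2,r-1]$ gives $\omega T_o^2e^{-2X_k}/t_{2k}^2$.

Therefore

$$\mathcal Z\le r^C\Big[\omega T_e^2e^{2\max X}+\alpha T_e^2+\alpha'T_o^2+\alpha\alpha'\omega T_o^2e^{-2\min X}\Big]\le T_oT_e\,e^{u\Lambda+O(\eta)\Lambda}.$$

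Since $T_oT_e=t_1\cdots t_{r-1}$, we get $G_{0r}\ge t_0e^{-O(\eta)\Lambda}$ and $G_{1,r+1}\ge t_re^{-O(\eta)\Lambda}$. ∎

For odd $r$, Lemma 4 and (S13) give

$$\ln D_{\rm sc}\ge-2\Lambda-ar/\Lambda^2-O(\eta)r^{1/3}.$$

Optimize $\beta$ using (S10), and let $\eta\to0$. This gives $\ln D_{\rm sc}\ge-(2^{2/3}+o(1))\Phi(r)$. Even $r$ follows from $Q_r\ge t_{r+1}Q_{r+1}$, which is a consequence of (S8).

For $D_{\rm fm}$, keep in (S15) only the term with odd $y\in\{r-2,r-1\}$. By (S14) and Lemma 4 applied at distance $y$,

$$|\partial f/\partial t_y|\ge t_0t_y\,1_{\mathcal A}\,e^{-\Lambda-O(\eta)\Lambda}.$$

The frequencies $1\le\omega\le2$ in (S14) give $|\partial h/\partial t_y|\ge c\,(t_y\cdots t_r)^2$. The two derivatives have the same sign.

Conditionally on $\mathcal F_{y-1}$, the mean of $f_yh_y$ is the covariance of two functions of $t_y$ alone. Write it as $\frac12\mathbb E[(f_y(t)-f_y(t'))(h_y(t)-h_y(t'))]$, with $t,t'$ independent copies of $t_y$. Since $t_y$ is not constant, the derivative bounds give

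$$\overline{f_yh_y}\ge c\,e^{-\Lambda-O(\eta)\Lambda}\Pr(\mathcal A).$$

Optimizing with (S10) at $q=1$ and letting $\eta\to0$ gives $\ln D_{\rm fm}\ge-(1+o(1))\Phi(r)$. Together with the upper bounds, this proves Eq. (3). ∎
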